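\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pc}{{\rm pc}}
\newcommand{\pp}{{\rm pp}}
\newcommand{\df}{{\rm def}}
\newcommand{\rk}{{\rm rk}}

\title{Path cover and path partition Ramsey numbers\\ of arbitrary families of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiba and Furuya characterized the finite families of forbidden subgraphs that bound the path cover number $\pc(G)$, or the path partition number $\pp(G)$, of connected graphs.
We prove that every connected graph $G$ has a connected induced subgraph with at least $\pc(G)$ leaves, and we give a corresponding linear bound for $\pp(G)$.
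For every family, finite or not, these results determine the optimal constants within a factor of $2$ and $54$, respectively.
We deduce a characterization with no finiteness hypothesis, and show that the optimal constants in the theorem of Chiba and Furuya are $2^{\Theta(n^2)}$.
We also find the exact constants for the claw-free triples in their open problem.
\end{abstract}

\noindent
{\it Key words and phrases.} path cover number, path partition number, forbidden subgraph, Ramsey number, claw-free graph

\noindent
{\it AMS 2020 Mathematics Subject Classification.} 05C38, 05C55.

\section{Introduction}

Our graphs are finite and simple, and undefined notation follows \cite{D}.
A {\it leaf} is a vertex of degree at most one.
We write $N_G(X)$ for the set of vertices outside $X$ with a neighbor in $X$, $\alpha(G)$ for the independence number, $L(G)$ for the line graph, and $R(m,n)$ for the Ramsey number.
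A graph is {\it $\HH$-free} if no induced subgraph of it is isomorphic to a member of $\HH$.
We write $\HH_1\le\HH_2$ if no member of $\HH_2$ is $\HH_1$-free.

The {\it path cover number} $\pc(G)$ is the least number of paths of $G$ that together contain all its vertices.
If the paths must be vertex-disjoint, we obtain the {\it path partition number} $\pp(G)$.
For a family $\HH$ of graphs, let $c_{\pc}(\HH)$ and $c_{\pp}(\HH)$ be the suprema of $\pc(G)$ and $\pp(G)$ over the connected $\HH$-free graphs $G$.
The path cover and path partition Ramsey numbers of \cite{CF} are $c_{\pc}(\HH)+1$ and $c_{\pp}(\HH)+1$.
We study the following conditions.
\begin{enumerate}
\item[{\bf (A1)}] $c_{\pc}(\HH)<\infty$.
\item[{\bf (A2)}] $c_{\pp}(\HH)<\infty$.
\end{enumerate}

Let $K^*_n$ be $K_n$ with a pendant edge attached to each vertex.
Take disjoint paths $Q_0,\dots,Q_k$ of arbitrary positive orders.
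For $1\le j\le k$, let $y_j$ be the last vertex of $Q_{j-1}$ and $z_j$ the first vertex of $Q_j$.
Add new vertices $v_j,w_j$ and the edges $v_jy_j,v_jz_j$.
A {\it $k$-chain} is obtained by further adding, for every $j$,
\begin{itemize}
\item the edge $v_jw_j$ ({\it type 1}),
\item the edges $v_jw_j$ and $y_jz_j$ ({\it type 2}),
\item the edges $w_jy_j$ and $w_jz_j$ ({\it type 3}), or
\item the edges $w_jy_j$, $w_jz_j$ and $y_jz_j$ ({\it type 4}).
\end{itemize}
We call the part on $\{y_j,z_j,v_j,w_j\}$ a {\it link}.
Let $\CC^{(i)}_k$ be the family of $k$-chains of type $i$; those with paths of equal order appear in \cite{CF}.
Let $F^{(i)}_{m,n}$ be the $1$-chain of type $i$ whose paths have orders $m$ and $n$, and put
$$
\mathcal F_n=\{K_{1,n},K^*_n,F^{(1)}_{n,n},F^{(2)}_{n,n}\},\qquad
\mathcal F'_n=\mathcal F_n\cup\{F^{(3)}_{n,n},F^{(4)}_{n,n}\}.
$$

\begin{thm}[Chiba and Furuya \cite{CF}]\label{old}
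A finite family $\HH$ of connected graphs satisfies (A1) (resp.\ (A2)) if and only if $\HH\le\mathcal F_n$ (resp.\ $\HH\le\mathcal F'_n$) for some $n\ge2$.
\end{thm}

The same authors later treated digraphs \cite{CF2} and covers by induced stars and paths \cite{CF3}.
Theorem~\ref{old} leaves open what happens for infinite families, and how large the constants are.
Its proof iterates the map $a\mapsto(n-1)R(n,a+1)-1$ about $n^2$ times, so the constants it gives are at least doubly exponential in $n$.

We approach both questions through two elementary lower bounds.
First, a graph with $k$ leaves has path cover number at least $k/2$.
Second, let $A$ be an independent set of a graph $H$, and let $H_A$ be the graph on $A\cup N_H(A)$ formed by the edges meeting $A$.
Let $c(H_A)$ be its number of components and $\rk(H_A)$ the largest number of edges in a forest contained in it.
The {\it deficiency} of $A$ is
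$$
\df_H(A)=2|A|-\rk(H_A)=|A|-|N_H(A)|+c(H_A).
$$
(Deficiencies of this kind go back to Lov\'asz \cite{L}.)
In a path partition $\PP$ of $H$, at least $2|A|-2|\PP|$ edges meet $A$, and they form a forest.
Hence $\pp(H)\ge\df_H(A)/2$.

Let $\ell(G)$ be the largest number of leaves of a connected induced subgraph $H$ of $G$, and let $\sigma(G)$ be the largest deficiency of an independent set of such an $H$.
Let $\ell(\HH)$ and $\sigma(\HH)$ be their suprema over the connected $\HH$-free graphs.
Our main result says that, up to absolute constants, there are no other obstructions.

\begin{thm}\label{main}
Every connected graph $G$ satisfies
\begin{enumerate}[{\upshape(i)}]
\item $\pc(G)\le\ell(G)$, and
\item $\pp(G)\le27\sigma(G)$.
\end{enumerate}
Consequently, for every family $\HH$ of graphs,
$$
\ell(\HH)/2\le c_{\pc}(\HH)\le\ell(\HH)
\quad\text{and}\quad
\sigma(\HH)/2\le c_{\pp}(\HH)\le27\sigma(\HH).
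$$
\end{thm}

Part (i) follows from an exact theorem about paths with a common initial vertex.
Both results are proved in Section~\ref{sec2}.

\begin{thm}\label{rooted}
Let $x_0$ be a vertex of a graph $G$, and let $k\ge1$.
The following are equivalent.
\begin{enumerate}[{\upshape(i)}]
\item Every connected induced subgraph containing $x_0$ can be covered by at most $k$ of its paths, all starting at $x_0$.
\item No connected induced subgraph containing $x_0$ has more than $k$ leaves other than $x_0$.
\end{enumerate}
\end{thm}

In Section~\ref{sec3} we derive two strengthenings of Theorem~\ref{old}.
The first removes all hypotheses on $\HH$, and the second gives the true order of the exponent in the constants.

\begin{thm}\label{all}
Let $\HH$ be any family of graphs.
\begin{enumerate}[{\upshape(i)}]
\item $\HH$ satisfies (A1) if and only if $\HH\le\{K_{1,n},K^*_n\}\cup\CC^{(1)}_n\cup\CC^{(2)}_n$ for some $n\ge3$.
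\item $\HH$ satisfies (A2) if and only if $\HH\le\{K_{1,n},K^*_n\}\cup\bigcup_{1\le i\le4}\CC^{(i)}_n$ for some $n\ge3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{growth}
Both $c_{\pc}(\mathcal F_n)$ and $c_{\pp}(\mathcal F'_n)$ lie between $2^{(1/8-o(1))n^2}$ and $2^{24n^2}$.
\end{thm}

Duffus, Gould and Jacobson \cite{DGJ} proved that connected $\{K_{1,3},K^*_3\}$-free graphs have Hamiltonian paths.
Problem~1 of \cite{CF} asks for the constants when $\HH\le\{K_{1,3},K^*_p,F^{(2)}_{q,r}\}$.
In Section~\ref{sec4} we remove the factor $2$ from Theorem~\ref{main}(i) for claw-free graphs, and compute both constants for these triples.
Given $b\ge1$, put $\lambda_{2k-1}=2b^{k-1}$ and $\lambda_{2k}=(b+1)b^{k-1}$ for $k\ge1$.
For even $b$, put
$$
\tau_0=\tau_1=1,\quad \tau_2=b/2+1,\quad \tau_3=b,\quad \tau_d=\lambda_d/2+\tau_{d-4}\quad(d\ge4).
$$

\begin{thm}\label{claw}
\begin{enumerate}[{\upshape(i)}]
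\item If $K_{1,3}\in\HH$, then $c_{\pc}(\HH)=\lceil\ell(\HH)/2\rceil$.
\item Let $\HH=\{K_{1,3},K^*_p,F^{(2)}_{q,r}\}$, where $p\ge3$, $1\le q\le r$ and $q+r\ge4$.
Put $b=p-2$ and $D=\max\{q,2\}+r-3$.
Then $c_{\pc}(\HH)=\lceil\lambda_D/2\rceil$ and
$$
c_{\pp}(\HH)=
\begin{cases}
\lambda_D/2&\text{if $p$ is odd,}\\
\tau_D+1&\text{if $p$ is even and $q=r$ is odd,}\\
\tau_D&\text{otherwise.}
\end{cases}
$$
\end{enumerate}
\end{thm}

We do not claim that the constant $27$ is close to optimal.
For path covers, we have been unable to decide the following question.
A positive answer would give $c_{\pc}(\HH)=\lceil\ell(\HH)/2\rceil$ for every $\HH$.

\begin{problem}
Does every connected graph $G$ satisfy $\pc(G)\le\lceil\ell(G)/2\rceil$?
\end{problem}

\section{Proofs of Theorems \ref{main} and \ref{rooted}}\label{sec2}

\subsection{Path covers}

Fix a vertex $x_0$ of $G$.
A {\it system} of $G$ consists of a linear order of $V(G)$ and a list of increasing paths of $G$ that start at $x_0$ and cover $V(G)$.
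Paths may be trivial or repeated.
The {\it ends} of the system are the last vertices of its paths, regarded as a multiset.
A graph with a system is connected, and $x_0$ is its least vertex.

The idea of keeping track of the ends during an induction comes from the proof of the Gallai--Milgram theorem \cite{GM} (see \cite{D}).
Here the order is also allowed to change.

\begin{lem}\label{drop}
Let $k\ge1$, and assume Theorem~\ref{rooted}(ii).
If $G$ has a system with ends $T$ and $|T|>k$, then $G$ has a system with ends $T-t$ for some $t\in T$.
\end{lem}

\begin{proof}
We use induction on $|V(G)|$, the case $|V(G)|=1$ being clear.
Suppose that no such $t$ exists.

\begin{claim}\label{sink}
In any system with ends $T$, no end has a later neighbor.
\end{claim}

\begin{proof}
Let $P_1,\dots,P_m$ be the paths, and suppose that the end $a$ of $P_1$ has a neighbor $y>a$.
Let $Y$ consist of $y$ and all vertices reachable from $y$ by increasing paths of $G$.
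Then $x_0,a\notin Y$, and an increasing path that enters $Y$ stays in $Y$.
So $P_i$ consists of a nonempty part $P'_i$ outside $Y$, followed by a possibly empty part $P''_i$ inside $Y$.
In particular $P'_1=P_1$.

The paths $P'_i$ form a system of $G-Y$.
By induction, there are an index $j$ and a system $(Q_i)_{i\ne j}$ of $G-Y$ such that $Q_i$ has the same end as $P'_i$.
Extend its order by placing $Y$ last, in the old order.
For $i\neq j$, the path $Q_iP''_i$ is increasing and has the same end as $P_i$.

If $P''_j$ is empty, then these paths cover $V(G)$, a contradiction.
Otherwise $j\ne1$.
Prolong $Q_1$ by the edge $ay$, then by an increasing path from $y$ to the first vertex of $P''_j$, and then by $P''_j$.
This gives a system of $G$ with ends $T-a$, again a contradiction.
\end{proof}

Take a system $P_1,\dots,P_m$ with ends $T$.
By Claim~\ref{sink}, $x_0\notin T$, and a path that contains an end terminates there.
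Since $G$ has at most $k$ leaves other than $x_0$, some $a\in T$ occurs more than once in $T$ or has degree at least two.

Deleting $a$ from the paths gives a system of $G-a$.
By induction, there are an index $j$ and a system $(Q_i)_{i\ne j}$ of $G-a$ such that $Q_i$ has the same end as $P_i-a$.
If $P_i$ ends at $a$ for some $i\ne j$, place $a$ last and append it to every such $Q_i$.
This is a system of $G$ with one end removed from $T$, a contradiction.

Hence $P_j$ is the only path ending at $a$.
It follows that $a$ has degree at least two and that $(Q_i)_{i\ne j}$ has ends $T-a$.
Let $x$ be the first neighbor of $a$ in the order of this system, and insert $a$ immediately after $x$.
Add a path that follows some $Q_i$ as far as $x$ and then moves to $a$.
We obtain a system of $G$ with ends $T$ in which $a$ has a later neighbor, contrary to Claim~\ref{sink}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{rooted} and \ref{main}(i)]
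A path starting at $x_0$ contains at most one leaf other than $x_0$, so (i) implies (ii) in Theorem~\ref{rooted}.
Assume (ii), and let $H$ be a connected induced subgraph containing $x_0$.
Order $V(H)$ by distance from $x_0$, breaking ties arbitrarily, and take a shortest path to each vertex.
This is a system of $H$, and repeated use of Lemma~\ref{drop} reduces it to at most $k$ paths.
Taking $k=\ell(G)$ gives Theorem~\ref{main}(i).
\end{proof}

\subsection{Path partitions}

Let $G$ be connected, fix a vertex $x_0$, and let $L_i$ be the set of vertices at distance $i$ from $x_0$.
For $i\ge1$, let $\NN_i$ be the set of components of $G[L_{i-1}\cup L_i\cup L_{i+1}]$ that meet $L_i$.
Put
$$
\alpha_N=\alpha(G[V(N)\cap L_i])\quad(N\in\NN_i),\qquad q_i=\sum_{N\in\NN_i}(\alpha_N-1).
$$

\begin{lem}\label{layers}
We have $\pp(G)\le1+\sum_{i\ge1}q_i$.
\end{lem}

\begin{proof}
By downward induction on $i$, we construct a path partition $\PP_i$ of $G[\bigcup_{j\ge i}L_j]$ and an independent set $A_i\subseteq L_i$ of endvertices of distinct members of $\PP_i$ such that
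$$
|\PP_i|\le|A_i|+\sum_{j>i}q_j.
$$
The case $i=0$ proves the lemma, and the construction is trivial when $L_i=\emptyset$.

Suppose that $\PP_i$ and $A_i$ are given, with $i\ge1$.
For each $N\in\NN_i$ meeting $A_i$, choose $a_N\in A_i\cap V(N)$ and a neighbor $s_N\in L_{i-1}$ of $a_N$.
If there are $t$ such components, then $|A_i|-t\le q_i$.
The vertices $s_N$ lie in distinct components of $G[L_{i-1}]$.

Partition each component of $G[L_{i-1}]$ into paths greedily: start at an unused vertex, and continue while the last vertex has an unused neighbor in the component.
If the component contains some $s_N$, start its first path there.
The last vertices of these paths form an independent set $A_{i-1}$.
Adding the $t$ edges $a_Ns_N$ gives a partition $\PP_{i-1}$ into $|\PP_i|+|A_{i-1}|-t$ paths, which has the required properties.
\end{proof}

The next lemma uses minimal dominating sets and their private neighbors, as is done in \cite{CF}.

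\begin{lem}\label{local}
Let $N\in\NN_i$ and $T\subseteq V(N)\cap L_{i+1}$.
There are a nonempty induced subgraph $M$ of $N$ containing $T$ and an independent set $A\subseteq V(M)\cap L_i$ such that every component of $M$ meets $L_{i-1}$ and
\begin{equation}\label{eqlocal}
\alpha_N-1\le9\,\df_M(A)+6(|T|-e),
\end{equation}
where $e$ is the number of components of $M$.
\end{lem}

\begin{proof}
Put $d=|T|$.
Call a path $tax$ with $t\in T$, $a\in L_i$ and $x\in L_{i-1}$ a {\it stem}.
Choose one stem for each $t\in T$, and let $S$ be the union of their vertex sets.
Then $|S|\le3d$, and $G[S]$ has at most $d$ components.
Let $I\subseteq V(N)\cap L_i$ be an independent set of size $\alpha_N$.
Put $I_1=I\cap(S\cup N_G(S))$ and $I_2=I\setminus I_1$.

Suppose first that $I_2\ne\emptyset$.
Take a minimal set $B\subseteq L_{i-1}$ dominating $I_2$, and let $M=G[S\cup B\cup I_2]$.
Let $c=c(M_{I_2})$.
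Then $c\le|B|$, $e\le d+c$ and $\df_M(I_2)=|I_2|-|B|+c$.
By minimality, each vertex of $B$ has a neighbor in $I_2$ that is a leaf of $M$.
Choosing one for each vertex gives a set of deficiency $|B|$.
Let $A$ be whichever of these two sets has the larger deficiency $g$.
Then $g\ge c$ and $2g\ge|I_2|+c$, so the right side of (\ref{eqlocal}) is at least
$$
9g-6c=3(2g-c)+3(g-c)\ge3|I_2|.
$$

This settles the case $d=0$, so let $d\ge1$ and put $\beta=\alpha_N-2$.
The choice $M=N$, $A=\emptyset$ works unless $\beta\ge6(d-1)$.
We may therefore assume that $\beta\ge6(d-1)$ and, by the preceding paragraph, that $3|I_2|\le\beta$.
For $M=G[S\cup I_1]$ and $A=I_1$, we have $e\le d$ and
$$
\df_M(A)\ge|I_1|-3d+1\ge\Bigl(\frac{2\beta}3+2\Bigr)-\Bigl(\frac\beta2+3\Bigr)+1=\frac\beta6.
$$
If $\beta\ge1$, the right side of (\ref{eqlocal}) is an integer greater than $\beta$, as required.

It remains to treat $\beta=0$, where $T=\{t\}$ and $I=\{z,z'\}$.
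It suffices to find a connected $M$ containing a stem, and a set $A$ with $\df_M(A)\ge1$.
Suppose that some vertex $w\in V(N)\cap L_i$ lies outside a stem and has at most one neighbor on it.
Let $M$ be induced by this stem and a shortest path of $N$ from $w$ to it.
Then $w$ is a leaf of $M$, and $A=\{w\}$ works.

Assume that there is no such vertex for any stem.
If $t$ is adjacent to $z$, take a stem $tzx$; then $z'$ is adjacent to both $t$ and $x$.
The case where $t$ is adjacent to $z'$ is symmetric.
If $t$ is adjacent to neither, take any stem $tax$; then both $z$ and $z'$ are adjacent to $a$ and $x$.
In each case, let $M$ be induced by the stem and $I$.
The vertices $z,z'$ have the same two neighbors in $M$, so $\df_M(I)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $J$ be the set of $i\ge1$ with $L_i\ne\emptyset$ in a fixed residue class modulo $3$.
By Lemma~\ref{layers}, it suffices to prove that $\sum_{i\in J}q_i\le9\sigma(G)-6$.
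This is clear if $J=\emptyset$.

Otherwise, process $J$ in decreasing order, defining sets $T_i\subseteq L_{i+1}$.
Start with $T_i=\emptyset$ for the largest $i$.
Given $T_i$, apply Lemma~\ref{local} to each $N\in\NN_i$ with $T=T_i\cap V(N)$.
Let $M_i$ and $A_i$ be the unions of the resulting subgraphs and independent sets, and let $e_i$ be the number of components of $M_i$.
If $i\ge4$, choose for each component of $M_i$ a vertex of $L_{i-2}$ with a neighbor in it, and let $T_{i-3}$ be the set of chosen vertices.
Then $|T_{i-3}|\le e_i$, and hence $\sum_{i\in J}|T_i|\le\sum_{i\in J}e_i-1$.

Let $H$ be induced by all the $M_i$ and the layers $L_j$ with $j\le\min J-2$.
By construction, $H$ is connected.
The set $A=\bigcup_{i\in J}A_i$ is independent, and each of its vertices has the same neighbors in $H$ as in the subgraph supplied by Lemma~\ref{local}.
These subgraphs are disjoint, so the deficiencies add.
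Summing (\ref{eqlocal}) gives
$$
\sum_{i\in J}q_i\le9\,\df_H(A)-6\le9\sigma(G)-6.
$$

The last assertion of Theorem~\ref{main} follows from (i), (ii) and the two lower bounds in the introduction, because induced subgraphs of $\HH$-free graphs are $\HH$-free.
\end{proof}

\section{Proofs of Theorems \ref{all} and \ref{growth}}\label{sec3}

\subsection{Upper bounds}

In this subsection, $n\ge3$ and $k\ge1$ are integers, $G$ is a connected $\{K_{1,n},K^*_n\}$-free graph, and $\ell=\ell(G)$.

\begin{lem}\label{leafbound}
If $G$ is $(\CC^{(1)}_k\cup\CC^{(2)}_k)$-free, then $\ell\le R(n,n)^{6k}$.
\end{lem}

\begin{proof}
We may assume that $\ell\ge3$.
Let $H$ be a smallest connected induced subgraph with $\ell$ leaves.
Every vertex of $H$ other than a leaf is a cutvertex, since otherwise it could be deleted.

Suppose that $H$ has a clique $K$ of size $n$.
Each $v\in K$ has a neighbor in a component of $H-v$ that misses $K$.
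These neighbors and $K$ induce $K^*_n$, a contradiction.
As $H$ is also $K_{1,n}$-free, its degrees are less than $R(n,n)$.

Take a breadth-first search tree of $H$ rooted at a leaf $u_0$.
Let $P=u_0u_1\cdots u_m$ be a path from the root to a leaf of the tree.
Suppose that $u_i$ has a child $v\notin V(P)$.
Then $0<i<m$, and the neighbors of $v$ on $P$ lie among $u_i,u_{i+1},u_{i+2}$.
If $u_i$ is the only one, then $u_{i-1},u_i,u_{i+1},v$ form a link of type 1.
Otherwise $v$ is a cutvertex, and it has a neighbor $v'$ in a component of $H-v$ that misses $P$.
If $v$ is adjacent to $u_{i+2}$, delete $u_{i+1}$ and use the link $\{u_i,u_{i+2},v,v'\}$ of type 1.
If not, $\{u_i,u_{i+1},v,v'\}$ is a link of type 2.

The added vertices have distance $i+1$ or $i+2$ from $u_0$.
Thus these modifications of $P$ can be made simultaneously at indices that are congruent modulo $3$, with no edges between vertices added at different indices.
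If $6k$ vertices of $P$ had a child outside $P$, then $k$ of them would have congruent indices and links of the same type, giving an induced $k$-chain.

So every such $P$ has at most $6k-1$ vertices with more than one child.
Therefore $\ell-1\le R(n,n)^{6k-1}$.
\end{proof}

\begin{lem}\label{defbound}
If $G$ is $(\CC^{(3)}_k\cup\CC^{(4)}_k)$-free, then $\sigma(G)\le(2k+3)n\ell$.
\end{lem}

\begin{proof}
We may assume that $\sigma(G)\ge3$.
Choose a smallest connected induced subgraph $H$ having an independent set $A$ of deficiency $\sigma(G)$.
Then $|V(H)|\ge3$.
Deleting a vertex outside $A$ does not decrease the deficiency, so all non-cutvertices of $H$ belong to $A$.
In particular, they are pairwise nonadjacent.

For a block $B$ of $H$, let $a_B$, $h_B$ and $c_B$ count its vertices in $A$, its non-cutvertices of $H$, and its cutvertices of $H$, respectively.
Let $r_B$ be the largest size of a forest formed by edges of $B$ meeting $A$.
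Then $r_B\ge a_B$, with strict inequality if $B$ is $2$-connected and $a_B>0$.
Each cutvertex lies in at least two blocks, so $2|A|\le\sum_B(a_B+h_B)$.
Also $\rk(H_A)=\sum_Br_B$.
Hence
$$
\sigma(G)\le\sum_B(a_B+h_B-r_B).
$$
The term of $B$ is at most $h_B$, and $h_B\le(n-1)c_B$ because $H$ is $K_{1,n}$-free.

A block with $c_B=1$ is a pendant edge.
So these blocks contribute at most $\ell$, and the block-cutvertex tree has at most $\ell$ leaves.
It follows that $\sum_{c_B\ge3}c_B\le3\sum_{c_B\ge3}(c_B-2)\le3\ell$.
Thus the blocks with $c_B\ge3$ contribute at most $3(n-1)\ell$.

A block with $c_B=2$ has a positive term only if $h_B\ge2$.
It then consists of two cutvertices and $h_B\le n-1$ common neighbors, so it contains a link of type 3 or 4.
A leaf-to-leaf path of the block-cutvertex tree contains fewer than $2k$ such blocks.
Otherwise $k$ links of the same type, joined by shortest paths through the intermediate blocks, would induce a $k$-chain.
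The tree is covered by at most $\ell$ leaf-to-leaf paths, so these blocks contribute at most $2k(n-1)\ell$.
Adding the three contributions proves the lemma.
\end{proof}

Theorem~\ref{main} and Lemmas~\ref{leafbound} and~\ref{defbound}, with $k=n$, prove the ``if'' parts of Theorem~\ref{all}.

A $(2n-1)$-chain of type $i$ contains an induced $F^{(i)}_{n,n}$: keep the middle link and take shortest paths through the others.
Taking $k=2n-1$ and using $R(n,n)\le4^n$, we see that both constants in Theorem~\ref{growth} are at most
$$
27(4n+1)n\,R(n,n)^{12n-6}\le2^{24n^2}.
$$

\subsection{Lower bounds}

\begin{proof}[Proof of the ``only if'' parts of Theorem \ref{all}]
Each of $K_{1,n}$, $K^*_n$ and the $n$-chains of types 1 and 2 has at least $n$ leaves, so its path cover and path partition numbers are at least $n/2$.
In an $n$-chain of type 3 or 4, the set $\{v_j,w_j:1\le j\le n\}$ has deficiency $4n-3n=n$, so the path partition number is at least $n/2$.
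If $n$ exceeds twice the relevant constant, then none of the graphs listed in the theorem is $\HH$-free.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{growth}]
Let $n\ge7$ and $m=\lfloor(n-1)/2\rfloor$.
By a theorem of Erd\H{o}s \cite{E}, there is a graph $J$ on $t=\lfloor2^{m/2}\rfloor$ vertices with no clique or independent set of size $m$.
Take a rooted tree of height $m+1$ in which each vertex of depth less than $m$ has $t$ children, and each vertex of depth $m$ has one child.
Form $G$ by placing a copy of $J$ on each set of $t$ siblings.

Cliques of $G$ have size at most $m$, and neighborhoods have independence number at most $2m-2$.
So $G$ is $\{K_{1,n},K^*_n\}$-free.

Let $P$ be an induced path of $G$, and let $w$ be the deepest common ancestor of its vertices.
At most $2m$ vertices of $P$ lie among $w$ and its children.
If $P$ contains a vertex below a proper descendant $x$ of $w$, then it contains $x$ and exactly one child of $x$, and one of its ends lies below $x$.
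Hence the rest of $P$ consists of at most two descending paths, each of order at most $m$.
Thus $|V(P)|\le4m<2n$.

Every $F^{(i)}_{n,n}$ contains an induced path of order $2n$, so $G$ is $\mathcal F'_n$-free.
Since $G$ has $t^m$ leaves, $\pp(G)\ge\pc(G)\ge t^m/2=2^{(1/8-o(1))n^2}$.
\end{proof}

\section{Proof of Theorem \ref{claw}}\label{sec4}

\subsection{Reduction to trees}

For a connected graph $H$, let $F(H)$ be obtained by attaching a pendant edge to each non-cutvertex.
We use the following case of a theorem on structural domination.

\begin{thm}[Bacs\'o \cite{B}, Tuza \cite{T}]\label{BT}
Let $\DD$ be a class of connected graphs that contains all paths and is closed under taking connected induced subgraphs.
If a connected graph $G$ has no dominating induced subgraph in $\DD$, then $G$ contains an induced $F(H)$ for some connected $H\notin\DD$.
\end{thm}

For a tree $T$, let $\lambda(T)$ be its number of leaves, and let $\tau(T)$ be the least number of edge-disjoint, possibly trivial, paths covering $V(T)$.
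Neither number increases when an edge is contracted, so both are monotone under taking minors that are trees.
It is well known that $\pc(T)=\lceil\lambda(T)/2\rceil$.
Let $T^+$ be obtained by attaching a pendant edge to each leaf of $T$, and $T^\circ$ by attaching one to every vertex.

The cliques used in the next proof generalize those used for dominating paths by Brandst\"adt, Dragan and K\"ohler \cite{BDK}.

\begin{lem}\label{tree}
Let $G$ be a connected $K_{1,3}$-free graph with no Hamiltonian path.
There is a tree $T$ with at least two edges such that $L(T^+)$ is an induced subgraph of $G$, $\pc(G)\le\lceil\lambda(T)/2\rceil$ and $\pp(G)\le\tau(T)$.
\end{lem}

\begin{proof}
Let $\DD$ consist of all paths and all connected induced subgraphs of graphs $H$ such that $G$ contains an induced $F(H)$.
Consider such an $H$ with at least two vertices.
Each of its vertices is a cutvertex of the claw-free graph $F(H)$.
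Hence the blocks of $H$ are complete, and each vertex lies in at most two of them.
So $H=L(T)$ and $F(H)=L(T^+)$ for a tree $T$.

By Theorem~\ref{BT}, $G$ has a dominating induced subgraph in $\DD$; choose a smallest one.
It has the form $L(T')$, where $T'$ is a path or a subtree of a tree $T$ as above.
We identify its vertices with the edges of $T'$.

Since $\pp\le\alpha$ for every graph (see \cite{CF,GM}), any subset of a neighborhood in $G$ can be partitioned into at most two paths.
A dominating vertex would therefore give a Hamiltonian path, so $T'$ has at least two edges.

Root $T'$ at a leaf $w_0$, with incident edge $e_0=w_0w_1$.
By minimality, some vertex $z\notin E(T')$ of $G$ has $e_0$ as its only neighbor in $E(T')$.
For each vertex $u\notin E(T')$ of $G$, choose a neighbor $e\in E(T')$ closest to the root.
Assign $u$ to the end of $e$ farther from the root, except that $u$ is assigned to $w_0$ if $e=e_0$ and $u\in\{z\}\cup N_G(z)$.
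Let $C_w$ be the set assigned to $w$.

Let $w\ne w_0$, and let $e$ be the edge from $w$ to its parent.
Let $f$ be the next edge toward the root, or $f=z$ if $e=e_0$.
The vertices of $C_w$ and the edges from $w$ to its children are adjacent in $G$ to $e$ but not to $f$.
By claw-freeness, $C_w$ and the edges at $w$ form a clique.
Moreover, $C_{w_0}\subseteq N_G(e_0)$, and $G[C_{w_0}]$ has a Hamiltonian path, obtained by joining at most two paths through $z$.

Now take paths covering $V(T')$.
We may assume that one of them contains $e_0$, by extending a trivial path if necessary.
Add each edge that lies on none of them to $C_w$, where $w$ is its end farther from the root.
The edge sequence of each of the paths is a path of $G$, or is empty.
For each $w$, choose one path through $w$, using a path containing $e_0$ when $w=w_0$.
Insert a Hamiltonian path of $G[C_w]$ into its edge sequence at the position of $w$.

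The resulting paths cover $G$, and they are disjoint if the original paths were edge-disjoint.
Hence $\pc(G)\le\lceil\lambda(T')/2\rceil$ and $\pp(G)\le\tau(T')$.
In particular, $T'$ is not a path, and monotonicity completes the proof.
\end{proof}

The graph $L(T^+)$ has $\lambda(T)$ leaves, so Lemma~\ref{tree} proves Theorem~\ref{claw}(i).

\begin{lem}\label{corona}
Every tree $T$ satisfies $\pp(L(T^\circ))\ge\tau(T)$.
\end{lem}

\begin{proof}
Let $e_1\cdots e_k$ be a member of a path partition of $L(T^\circ)$.
The common ends of consecutive edges trace a path of $T$ that meets every $e_i$ and uses only edges among the $e_i$.
If $k=1$, take instead an end of $e_1$ in $T$.
The paths obtained are edge-disjoint.
They meet every added pendant edge, so they cover $V(T)$.
\end{proof}

\subsection{The extremal trees}

We use the notation of Theorem~\ref{claw}(ii), and put $s=\max\{q,2\}-1$ and $u=r-1$.
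Then $1\le s\le u$ and $D=s+u-1$.
Let $S_{i,j,k}$ be the subdivision of $K_{1,3}$ with legs of lengths $i,j,k$, so that $F^{(2)}_{q,r}=L(S_{2,q,r})$.

Let $M_d$ be the largest tree of diameter $d$ and maximum degree at most $b+1$.
It contains every tree of diameter at most $d$ and maximum degree at most $b+1$, and it has $\lambda_d$ leaves for $d\ge1$.
For $m\ge1$ and $h\ge0$, form $Z_{m,h}$ by joining each leaf of $M_m$, by an edge, to the root of its own complete $b$-ary tree of height $h$.
This is a subdivision of $M_{m+2h}$.

\begin{lem}\label{shape}
Let $T$ be a tree of maximum degree at most $b+1$ containing no $S_{1,s,u}$.
Then $T$ is a subtree of $M_D$, or else $\lambda(T)\le\lambda(Z)$ and $\tau(T)\le\tau(Z)$, where $Z=Z_{m,s-1}$ and $m=\max\{u-s,1\}$.
\end{lem}

\begin{proof}
We may assume that $T$ has diameter $d\ge s+u$.
Let $o$ be the midpoint of a longest path; it is a vertex or the middle of an edge.
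The eccentricity of a vertex $w$ is ${\rm dist}(w,o)+d/2$.
Let $C$ be the set of vertices of eccentricity less than $u$.
If $C\ne\emptyset$, let $C'$ be the subtree on $C\cup N_T(C)$; its diameter is at most $2u-d\le u-s$.
If $C=\emptyset$, let $C'$ be an edge of the longest path containing $o$.
In either case, $C'$ is a subtree of $M_m$.

The tree $T$ consists of $C'$ and rooted trees $T_x$ attached at leaves $x\notin C$ of $C'$.
From each vertex $w$ of $T_x$ there is a path of length at least $u$ that avoids the children of $w$.
Thus, if $w$ has two children, the subtree rooted at $w$ has height at most $s-1$.
So $T_x$ is a path followed by a rooted subtree of the complete $b$-ary tree of height $s-1$.

It follows that $T$ is a minor of a tree obtained from $Z$ by replacing the leaves of $M_m$, which have degree two in $Z$, by paths.
This replacement does not increase $\lambda$ or $\tau$.
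\end{proof}

\begin{lem}\label{even}
Let $b$ be even, $d\ge0$, $m\ge1$ and $h\ge0$.
Then $\tau(M_d)=\tau_d$ and $\tau(Z_{m,h})\le\tau_{m+2h+1}$.
Moreover, $\tau(Z_{1,h})-\tau_{2h+1}$ is $0$ for even $h$ and $1$ for odd $h$.
\end{lem}

\begin{proof}
Joining the center of a new $K_{1,b}$ to a tree by an edge increases $\tau$ by exactly $b/2$.
Indeed, a path using the joining edge covers at most one of the $b$ new leaves, and the remaining ones need at least $b/2$ paths inside the star.
Together with the immediate cases $d\le3$, this gives $\tau(M_d)=\tau_d$.
We also have $\tau(Z_{m,0})=\tau_m$, and the same observation gives
$$
\tau(Z_{m,1})=\lambda_{m+2}/2+\tau_m,\qquad
\tau(Z_{m,h})=\lambda_{m+2h}/2+\tau(Z_{m,h-2})\quad(h\ge2).
$$
The assertion on $Z_{1,h}$ follows by induction on $h$.

By the same induction, the inequality reduces to the cases $h=0$ and $h=1$.
The first holds by monotonicity.
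For the second, put $\mu_d=\lambda_d-\lambda_{d-1}=(b-1)b^{\lfloor d/2\rfloor-1}$ for $d\ge2$.
We must show that
$$
2(\tau_m-\tau_{m-1})\le\mu_{m+3}.
$$
For $m=1,2,3,4$, the left side equals $0$, $b$, $b-2$, $b^2-b+2$, respectively, and the inequality holds since $b\ge2$.
For $m\ge5$, induction bounds it by $\mu_m+\mu_{m-1}\le b\mu_m\le\mu_{m+3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{claw}(ii)]
For the upper bounds, let $G$ be a connected $\HH$-free graph with no Hamiltonian path, and take $T$ from Lemma~\ref{tree}.
Since $L(T^+)$ is $K^*_p$-free, $T$ has maximum degree at most $b+1$.
A copy of $S_{1,s,u}$ in $T$ would extend to a copy of $S_{2,s+1,u+1}$ in $T^+$, giving an induced $F^{(2)}_{q,r}$ in $G$.
So Lemma~\ref{shape} applies.

The tree $Z$ in that lemma is a subdivision of $M_{D-1}$ if $u>s$, and of $M_D$ if $u=s$.
Hence $\lambda(T)\le\lambda_D$, which gives the bound on $\pc(G)$.
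If $p$ is odd, all non-leaves of $M_D$ and $Z$ have even degree.
The edges of either tree then decompose into at most $\lambda_D/2$ paths, so $\tau(T)\le\lambda_D/2$.
If $p$ is even, Lemma~\ref{even} gives $\tau(T)\le\tau_D$, except when $u=s$ and $s-1$ is odd, where it gives $\tau(T)\le\tau_D+1$.
This exception occurs precisely when $q=r$ is odd.

For the lower bounds, consider $L(M_D^\circ)$.
It is $\{K_{1,3},K^*_p\}$-free.
It is also $F^{(2)}_{q,r}$-free, because $M_D^\circ$ has diameter $D+2$, whereas $S_{2,q,r}$ has diameter $D+3$.
It has $\lambda_D$ leaves, and its path partition number is at least $\tau(M_D)$ by Lemma~\ref{corona}.
This gives every required lower bound outside the exceptional case.

In the exceptional case, take $L(Z^\circ)$ with $Z=Z_{1,s-1}$.
It is again $\{K_{1,3},K^*_p\}$-free.
At each vertex of $Z$ of degree at least three, all but one of the branches have length less than $s$.
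So $Z$ contains no $S_{1,s,s}$, and $Z^\circ$ contains no $S_{2,q,r}$.
Thus $L(Z^\circ)$ is $\HH$-free, and Lemmas~\ref{corona} and~\ref{even} give $\pp(L(Z^\circ))\ge\tau_D+1$.
\end{proof}

\end{document}
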